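\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}{Fact}
\newenvironment{proof}{\par\noindent\textit{Proof.}}{\hfill$\Box$\par\medskip}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\wid}{\operatorname{wid}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}

\title{On the exact computation of the expected diameter and width\\ of a stochastic convex hull}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Each of $n$ points in $\R^d$ is present independently with a given probability.
We determine, for every fixed $d$, whether the expected diameter and the expected width of their convex hull can be computed exactly in polynomial time.
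Previously only approximation algorithms were known, even for $d=2$, and no hardness result was known in any fixed dimension.
In the plane, we compute the entire distribution of the diameter in $O(n^5)$ time and that of the width in $O(n^6)$ time.
In particular, the cliques of a unit disk graph, given by its disks, can be counted in polynomial time.
For every $d \geq 3$, we prove that both expectations are \#P-hard.
Under the Exponential Time Hypothesis, we also determine when time $2^{o(n)}$ is possible.
Among the hard cases, it is possible for the diameter in $\R^3$ and in no other case.
\end{abstract}

\section{Introduction}
Geometric data often come with doubt about which of the recorded points are really there.
The standard way to express this doubt is the existential uncertainty model, in which every point has a known location and is present with a known probability, independently of the others.
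The convex hull of the present points is a random polytope, called a \textit{stochastic convex hull} (SCH).
A basic question is which of its statistics can be computed without going through all $2^n$ outcomes.

Exact algorithms for expected statistics usually rest on one of two properties.
Some statistics, such as the volume and the number of faces, are sums over faces, so linearity of expectation applies.
Others, such as the radius of the smallest enclosing ball, are determined by the presence of a few points and the emptiness of a region.
The diameter and the width have neither property.
For example, a pair of points realizes the diameter only if no two other present points are farther apart, and this condition couples all the points.
Accordingly, work on these two statistics has concentrated on approximation.

In this paper, we settle the exact problem for both statistics in every fixed dimension.
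In the plane, approximation turns out to be unnecessary.
From dimension three on, both problems are \#P-hard.

\subsection{Related work}
Exact algorithms in fixed dimension are known for the membership probability of a SCH \cite{ahsyz}, its expected volume \cite{st}, and its expected number of faces \cite{xlj}.
The most likely hull can be found in polynomial time in the plane and is NP-hard to find in $\R^3$ \cite{svy}.
Several related problems are \#P-hard already in the plane, including the distribution of the closest-pair distance \cite{kcs} and the distribution of the area of a SCH \cite{perez}.

For the expected diameter, Li et al.\ \cite{li} gave a $(2/\sqrt{3})$-approximation in the plane, and Huang and Li \cite{hl} gave a fully polynomial randomized approximation scheme (FPRAS) in any metric space.
Our starting point is the work of Xue, Li, and Janardan \cite{xlj}.
They obtained a deterministic $1.633$-approximation of the expected diameter in $O(n^5 \log n + dn^2)$ time, and a constant-factor approximation and an FPRAS for the expected width in fixed dimension.
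They also proved that the expected diameter is \#P-hard, using $n$ points in dimension $n-1$.
J{\o}rgensen, L\"offler, and Phillips \cite{jlp} proved that the distribution of the diameter is \#P-hard in the plane under \textit{locational} uncertainty, where each point chooses one of several locations.
That model can tie distant locations together, and our results show that the hardness does not carry over to independent points.

A planar set has diameter at most $1$ exactly when it is a clique of the unit disk graph.
A maximum clique of such a graph can be found in polynomial time by a reduction to independent sets in bipartite graphs \cite{ccj}.
This does not give a counting algorithm, since counting independent sets in bipartite graphs is \#P-hard \cite{pb}.
We know of no earlier polynomial-time algorithm for counting these cliques.

\subsection{Our results}
The table summarizes the results.
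The lower bounds on running time assume the Exponential Time Hypothesis (ETH).
\begin{center}
\begin{tabular}{l|c|c|c}
 & $d=2$ & $d=3$ & fixed $d \geq 4$ \\ \hline
diameter & $O(n^5)$ & \#P-hard, no $2^{o(\sqrt{n})}$, solvable in $2^{O(n^{2/3}\log n)}$ & \#P-hard, no $2^{o(n)}$ \\
width & $O(n^6)$ & \#P-hard, no $2^{o(n)}$ & \#P-hard, no $2^{o(n)}$
\end{tabular}
\end{center}

\noindent
\textbf{Exact algorithms in the plane.}
We compute the full distributions of the diameter and the width, with no general position assumption (Theorem~\ref{thm-plane}).
Dynamic programming along a convex chain is a familiar tool \cite{mrsw}, and so is the factorization of the probability of a hull over its edges \cite{svy,perez}.
Our idea is to grow two opposite chains at once, synchronized by slope as in the rotating calipers method \cite{toussaint}.
The conditions that couple all the points then become conditions on single states.
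\smallskip

\noindent
\textbf{Hardness from dimension three.}
Both expectations are \#P-hard for every fixed $d \geq 3$ (Theorems~\ref{thm-diamhard} and~\ref{thm-widhard}), even if all probabilities equal $1/2$ (Appendix~\ref{app-half}).
The main construction is the one for the width.
Although the graph of a polytope in $\R^3$ is planar, we encode an \textit{arbitrary} graph in the distances between opposite edges, using linearly many points.
Hence enumerating all outcomes is optimal up to the constant in the exponent, under ETH.
\smallskip

\noindent
\textbf{A subexponential algorithm.}
The diameter in $\R^3$ is the one intermediate case.
We show that the graph of far pairs excludes a fixed induced minor, which gives a $2^{O(n^{2/3}\log n)}$-time algorithm (Theorem~\ref{thm-subexp}).
We do not close the gap between the exponents $1/2$ and $2/3$.

\subsection{Preliminaries}
We use the notation of \cite{xlj}.
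A \textit{stochastic dataset} $\cS=(S,\pi)$ consists of a set $S$ of $n$ points in $\R^d$ and a map $\pi:S \to (0,1]$.
A \textit{realization} $R \subseteq S$ contains each $a \in S$ independently with probability $\pi(a)$.
For a unit vector $u$, put $\wid_u(R)=\max_{p,q \in R}\langle u,p-q\rangle$.
The diameter $\diam(R)$ and the width $\wid(R)$ are the maximum and the minimum of $\wid_u(R)$ over all $u$.
They depend only on the convex hull $\mathcal{CH}(R)$, and both are $0$ if $|R| \leq 1$.
Their expectations are denoted by $\diam_\cS$ and $\wid_\cS$.
Moving every point by at most $\rho$ changes either statistic by at most $2\rho$.

All inputs are rational.
The two expectations are then sums of square roots, so by \textit{computing} one of them we mean finding it within $2^{-b}$, where $b$ is given in unary.
Our hardness results hold for this task.
Our algorithms do more: they list the possible values of the statistic (whose squares are rational) with their exact probabilities.
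Polynomial time bounds count arithmetic operations on numbers of polynomial bit length.
Exponential time bounds, both upper and lower, allow a factor polynomial in the input length.

ETH asserts that 3-SAT on $N$ variables needs time $2^{\Omega(N)}$.
We rely on the following known results.
\begin{fact}[\cite{vadhan}; \cite{ipz} and {\cite[Chapter 14]{cygan}}] \label{fact-vc}
Counting vertex covers is \#P-hard, even in planar graphs.
Under ETH, the minimum size of a vertex cover of a graph $(V,E)$ with $m=|V|+|E|$ cannot be found in $2^{o(m)}$ time, nor in $2^{o(\sqrt{m})}$ time if the graph is planar.
\end{fact}
\begin{fact}[\cite{rrs}] \label{fact-steinitz}
Given a $3$-connected planar graph, one can compute in polynomial time a convex polytope in $\R^3$ with that graph, whose vertices have integer coordinates of polynomial bit length.
\end{fact}
A graph $K$ is an \textit{induced minor} of $G$ if $G$ has disjoint connected vertex sets, one \textit{branch set} for each vertex of $K$, such that two branch sets are joined by an edge iff the corresponding vertices are adjacent in $K$.
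\begin{fact}[\cite{kl}] \label{fact-sep}
Fix a graph $K$.
Every graph with $k$ vertices and $\ell$ edges that does not have $K$ as an induced minor has a set of $O(\sqrt{\ell})$ vertices whose removal leaves components of size at most $\max\{1,2k/3\}$.
\end{fact}

\section{Computing the expected diameter and width in the plane}
Let $\cS=(S,\pi)$ be a stochastic dataset in $\R^2$ with $n \geq 2$.
Realizations with at most one point have diameter and width $0$, and their total probability is easy to compute.
So in this section we consider only realizations with $|R| \geq 2$.

\subsection{The caliper sequence}
Call a unit vector \textit{critical} if it is orthogonal to $a-b$ for two distinct points $a,b \in S$.
List the critical vectors counterclockwise as $c_1,\dots,c_{2M}$, with indices modulo $2M$, so that $c_{i+M}=-c_i$.
Choose a direction $u_i$ in the open arc from $c_i$ to $c_{i+1}$.
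Let $E_i$ be the set of ordered pairs $(a,b)$ of points of $S$ such that $b-a$ is a positive multiple of $c_i$ rotated counterclockwise by a right angle.
Then $E_{i+M}$ consists of the reversed pairs of $E_i$, and $\sum_{i=1}^M |E_i|=\binom{n}{2}$.

For a realization $R$, let $p_i$ and $q_i$ be the unique points of $R$ that maximize and minimize $\langle u_i,\cdot\rangle$.
They do not depend on the choice of $u_i$, and they remain extreme on the closed arc from $c_i$ to $c_{i+1}$.
We call $(p_i,q_i)_i$ the \textit{caliper sequence} of $R$.
Since $(p_{i+M},q_{i+M})=(q_i,p_i)$, any $M$ consecutive terms determine it.
An index $i$ is an \textit{event} if $(p_i,q_i) \neq (p_{i-1},q_{i-1})$.
The caliper sequence determines both statistics, as follows.

\begin{lemma} \label{lem-caliper}
\textnormal{(1)} Suppose that $p,q \in R$ satisfy $|p-q|=\diam(R)$, and that the direction of $p-q$ lies in the closed arc from $c_j$ to $c_{j+1}$. Then $(p_j,q_j)=(p,q)$. \\
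\textnormal{(2)} Every unit vector minimizing $\wid_u(R)$ equals $c_i$ for some event $i$. Moreover, $\wid_{c_i}(R)=\langle c_i,p_i-q_i\rangle$ for all $i$.
\end{lemma}
\begin{proof}
The set $R$ lies in the disks of radius $|p-q|$ centered at $p$ and at $q$.
So $p$ and $q$ are the unique maximizer and minimizer in direction $p-q$, and hence in all nearby directions.
Some of these lie in the open arc from $c_j$ to $c_{j+1}$, which proves (1).

For (2), events exist because the pair is reversed after $M$ steps.
On the closed arc between two consecutive events, $\wid_u(R)=\langle u,p-q\rangle$ for a fixed pair $p \neq q$.
As a function of the angle of $u$, this is a nonzero sinusoid that is nonnegative on the arc.
It is therefore strictly concave there, and has no minimum in the interior of the arc.
The last assertion holds because $p_i$ and $q_i$ are extreme in direction $c_i$.
\end{proof}

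Next we show that the probability of a caliper sequence is a product over its steps.
Fix an index $j$ and points $p,q \in S$ with $\langle u_j,p-q\rangle>0$.
Take $u_j$ as the positive $x$-direction, so that the points of $S$ have distinct $x$-coordinates.
For distinct $a,b \in S$, let $O(a,b)$ be the set of points of $S$ that lie strictly to the right of the directed line from $a$ to $b$ and have $x$-coordinate strictly between those of $a$ and $b$.
Let $O_0$ be the set of points of $S$ whose $x$-coordinate is smaller than that of $q$ or larger than that of $p$.
Define
\[
w(a,b)=\pi(b)\prod_{s \in O(a,b)}(1-\pi(s)), \qquad w_0=\prod_{s \in O_0}(1-\pi(s)).
\]
A sequence $(a_i,b_i)_{i=j}^{j+M}$ is \textit{admissible} if it starts at $(p,q)$, ends at $(q,p)$, and for all $j<i \leq j+M$ satisfies
\begin{equation} \label{eq-step}
\big(a_i=a_{i-1} \text{ or } (a_{i-1},a_i) \in E_i\big)
\quad\text{and}\quad
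\big(b_i=b_{i-1} \text{ or } (b_{i-1},b_i) \in E_{i+M}\big).
\end{equation}
Its \textit{moves} are the pairs $(a_{i-1},a_i)$ and $(b_{i-1},b_i)$ that consist of distinct points.
Its \textit{weight} is $w_0$ times the product of $w$ over its moves.

\begin{lemma} \label{lem-product}
If $(p_j,q_j)=(p,q)$, then $(p_i,q_i)_{i=j}^{j+M}$ is admissible.
Conversely, the probability that $(p_i,q_i)_{i=j}^{j+M}$ equals a given admissible sequence is the weight of that sequence.
\end{lemma}
\begin{proof}
If $p_i \neq p_{i-1}$, then both points maximize $\langle c_i,\cdot\rangle$, and $p_i$ is the larger just after $c_i$.
So $(p_{i-1},p_i) \in E_i$.
The same argument applies to $q_i=p_{i+M}$, and the first claim follows.

Now take an admissible sequence.
The vectors $c_{j+1},\dots,c_{j+M}$ point into the open upper half-plane.
So the moves of the first coordinate form an $x$-monotone path from $p$ to $q$ that turns strictly left at each inner vertex.
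This path is the graph of a concave function.
Likewise, the moves of the second coordinate form the graph of a convex function, from $q$ to $p$.
The two paths bound a convex polygon $P$, which is a segment if each path has just one move.
Every vertex of $P$ is the head of exactly one move, and a move in $E_i$ is an edge with outer normal $c_i$.
Hence the given sequence is the caliper sequence of every realization with hull $P$.
Since a caliper sequence lists all vertices of the hull, $R$ has this sequence iff $\mathcal{CH}(R)=P$.

This happens iff $R$ contains all vertices of $P$ and no point of $S \setminus P$.
A point of $S \setminus P$ belongs to $O_0$, or lies strictly above one edge of the upper path, or lies strictly below one edge of the lower path, and these cases are exclusive.
Thus $O_0$ and the sets $O(a,b)$ of the moves partition $S \setminus P$.
By independence, the probability is the weight.
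\end{proof}

\subsection{A polynomial-time algorithm}
There may be exponentially many admissible sequences, but we can add up their weights under any restriction on single events.

\begin{lemma} \label{lem-dp}
Suppose that some triples $(i,a,b)$ are declared \textnormal{allowed}, by a test that takes constant time.
Given $j,p,q$, one can compute in $O(n^3)$ time the probability that $(p_j,q_j)=(p,q)$ and that $(i,p_i,q_i)$ is allowed for every event $i$ with $j<i \leq j+M$.
\end{lemma}
\begin{proof}
The probability is $0$ unless $\langle u_j,p-q\rangle>0$.
In that case, compute $w_0$ and all $w(a,b)$ in $O(n^3)$ time.
We maintain an $n \times n$ table $T$.
After step $i$, the entry $T[a,b]$ is the sum of the products of move weights over all sequences that go from $(p,q)$ at index $j$ to $(a,b)$ at index $i$, obey (\ref{eq-step}), and form an allowed triple after each change.
Initially $T[p,q]=1$ and all other entries are $0$.
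At step $i$, compute
\[
X[a',b]=\sum_{a:\,(a,a') \in E_i} T[a,b]\,w(a,a'), \qquad
Y[a,b']=\sum_{b:\,(b,b') \in E_{i+M}} \big(T[a,b]+X[a,b]\big)\,w(b,b').
\]
The table $X$ accounts for the steps in which only the first coordinate moves, and $Y$ for those in which the second coordinate moves.
So we add $X[a,b]+Y[a,b]$ to $T[a,b]$ whenever $(i,a,b)$ is allowed.
At most $|E_i|$ rows of $X$ and $|E_i|$ columns of $Y$ are nonzero, so the step takes $O(n|E_i|)$ time.
The $M$ steps take $O(n^3)$ time in total.
By Lemma~\ref{lem-product}, the answer is $w_0\,T[q,p]$.

Each point contributes at most one factor to each of the two paths.
Hence the square of the product of the denominators of $\pi$ is a common denominator for all table entries, and all numbers have polynomial bit length.
\end{proof}

To obtain the distributions, we start the rotation at the place where the statistic is attained.

For the diameter, order the unordered pairs of $S$ by distance, breaking ties arbitrarily.
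Fix a pair $\{p,q\}$, and choose $j$ so that the direction of $p-q$ lies in the closed arc from $c_j$ to $c_{j+1}$.
Allow $(i,a,b)$ if $a \neq b$ and $\{a,b\}$ is not later than $\{p,q\}$ in the order.
By Lemma~\ref{lem-caliper}(1), the last pair contained in $R$ always occurs in the caliper sequence, and if it is $\{p,q\}$ then $(p_j,q_j)=(p,q)$.
So Lemma~\ref{lem-dp} returns exactly the probability that $\{p,q\}$ is the last pair contained in $R$.
There are $O(n^2)$ pairs to try.

For the width, let the \textit{witness} of $R$ be $(j,p_j,q_j)$, where $j$ is the least index in $\{1,\dots,M\}$ with $\wid_{c_j}(R)=\wid(R)$.
Fix a triple $(j,p,q)$.
Write $\bar{\imath}$ for the element of $\{1,\dots,M\}$ congruent to $i$ modulo $M$, and allow $(i,a,b)$ if
\[
\big(\langle c_i,a-b\rangle,\ \bar{\imath}\,\big) \ \geq\ \big(\langle c_j,p-q\rangle,\ j\big)
\]
in lexicographic order.
(Square roots are avoided by comparing signs and squares.)
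By Lemma~\ref{lem-caliper}(2), all minimizing indices are events, so Lemma~\ref{lem-dp} returns exactly the probability that the witness is $(j,p,q)$.
Since the index of a witness is an event, we need only try triples in which $p$ or $q$ belongs to a pair of $E_j$.
There are $O(\sum_j n|E_j|)=O(n^3)$ of them.
We have proved the following.

\begin{theorem} \label{thm-plane}
For a stochastic dataset of $n$ points in $\R^2$, the exact distribution of the diameter can be computed in $O(n^5)$ time, and that of the width in $O(n^6)$ time.
In particular, $\diam_\cS$ and $\wid_\cS$ can be computed in polynomial time.
\end{theorem}

\begin{corollary} \label{cor-udg}
Given $n$ points in the plane, join two of them if their distance is at most $1$.
The number of cliques of this graph can be computed in $O(n^5)$ time, and the number of cliques of every size in $O(n^6)$ time.
\end{corollary}
\begin{proof}
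Let $N_k$ be the number of cliques of size $k$.
If all probabilities equal $z/(1+z)$, then $(1+z)^n\Pr[\diam(R) \leq 1]=\sum_{k=0}^n N_k z^k$.
Take $z=1$ for the first claim, and interpolate from $z=1,\dots,n+1$ for the second.
\end{proof}

\section{Proving hardness in three and more dimensions}
Let $G=(V,E)$ be a simple graph with $V=\{1,\dots,|V|\}$ and $E \neq \emptyset$, and put $m=|V|+|E|$.
We will recover the vertex covers of $G$ from expected diameters, and then from expected widths.
The constructions use small positive parameters $\varepsilon$ and $\eta$.
We write $O_G(x)$ for a quantity of absolute value at most $2^{\mathrm{poly}(m)}x$, for a fixed polynomial, uniformly in these parameters and in the realization.
A parameter is \textit{small} if it is at most $2^{-\mathrm{poly}(m)}$ for a suitable fixed polynomial.
Thus small parameters can be chosen with polynomial bit length.

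\subsection{Encodings of a graph}
Suppose that some elements of $V \cup E$ are declared \textit{active}.
Put $\chi=0$ if some active edge has an active endpoint, and $\chi=1$ otherwise.

Let $f$ be $\diam$ or $\wid$, and let $\theta=2^{-m(m+1)-3}$.
An \textit{$f$-encoding} of $G$ consists of a rational $B \neq 0$ and $O(m)$ rational points.
There is one point, called a \textit{switch}, for each element of $V \cup E$, and the remaining points are called \textit{fixed}.
We require that every subset $R$ containing the fixed points satisfy
\begin{equation} \label{eq-encode}
|f(R)-1-B\chi| \leq \theta|B|.
\end{equation}
For $f=\diam$, an element is active if its switch is in $R$.
For $f=\wid$, it is active if its switch is \textit{not} in $R$.
It suffices to achieve error $\theta|B|/2$ with points that may coincide and whose coordinates may involve square roots, since we can then move each point by at most $\theta|B|/4$ to make the points rational and distinct.

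The next lemma is a standard use of interpolation.
\begin{lemma} \label{lem-interp}
Given an $f$-encoding of $G$, the number of vertex covers of $G$ of each size can be found in polynomial time from $(m+1)^2$ computations of the expectation of $f$, all on the points of the encoding.
\end{lemma}
\begin{proof}
For $1 \leq k,l \leq m+1$, give probability $1$ to the fixed points, $1-2^{-k}$ to the vertex switches, and $1-2^{-l}$ to the edge switches.
Then $\mathbf{E}[\chi]$ is an integer multiple of $2^{-m(m+1)}=8\theta$.
By (\ref{eq-encode}), knowing $\mathbf{E}[f(R)]$ within $\theta|B|$ gives $\mathbf{E}[\chi]$ within $2\theta$, and hence exactly.

Write the probabilities that a vertex and an edge are active as $x/(1+x)$ and $y/(1+y)$.
Let $\nu(U)$ be the number of edges with no endpoint in $U$.
Summing over the set $U$ of active vertices gives
\[
(1+x)^{|V|}(1+y)^{|E|}\,\mathbf{E}[\chi]=\sum_{U \subseteq V}x^{|U|}(1+y)^{\nu(U)}.
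\]
The right side has degree at most $m$ in each variable, and we know it on an $(m+1) \times (m+1)$ grid.
So we can interpolate it.
At $y=-1$, the coefficient of $x^i$ is the number of vertex covers of size $i$.
\end{proof}

\subsection{An encoding for the diameter} \label{sec-diamenc}
We first express the incidences of $G$ by inner products.
\begin{lemma} \label{lem-rep}
Let $d=4$, or let $d=3$ and $G$ be planar.
One can compute in polynomial time rational vectors $x_v,y_e \in \R^{d-1}$ and rationals $g_v,h_e$, for $v \in V$ and $e \in E$, such that
\[
N_{ve}=g_v+h_e-\langle x_v,y_e\rangle
\]
is $0$ if $v \in e$ and at least $1$ otherwise.
\end{lemma}
\begin{proof}
For $d=4$, take $x_v=(v,v^2,v^3)$ and $g_v=v^4$.
For $e=\{i,j\}$, read off $y_e$ and $h_e$ from the expansion of $N_{ve}=(v-i)^2(v-j)^2$ in powers of $v$.

For $d=3$, add two new vertices to $G$, one of which is called $o$, and add edges to obtain a maximal planar graph.
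This graph is $3$-connected, so Fact~\ref{fact-steinitz} realizes it as a polytope.
After a rational affine map, $o$ is the origin and every other vertex $v$ is a point $(X_v,Z_v) \in \R^2 \times \R$ with $Z_v>0$.
For $e \in E$, add the defining inequalities of the two facets containing $e$.
This gives an affine function that vanishes at the endpoints of $e$ and is positive at all other vertices, including $o$.
Scale it to the form $1+h_eZ-\langle X,y_e\rangle$.
Its value at $v$, divided by $Z_v$, is $N_{ve}$ for $g_v=1/Z_v$ and $x_v=X_v/Z_v$.
Finally, multiply all $g_v,h_e,x_v$ by a common factor to make the positive values at least $1$.
\end{proof}

For small $\varepsilon$, take the switches
\[
P_v=\Big(\varepsilon x_v,\ 1-\varepsilon^2\big(g_v+\tfrac12|x_v|^2\big)\Big), \qquad
Q_e=\Big(-\varepsilon y_e,\ \varepsilon^2\big(h_e+\tfrac12|y_e|^2\big)\Big),
\]
and the two fixed points $\big(\pm\tfrac12(1-\varepsilon^2),0,\dots,0,\tfrac12\big)$.
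Expanding the squares gives $|P_v-Q_e|^2=1-2\varepsilon^2N_{ve}+O_G(\varepsilon^4)$, and so
\begin{equation} \label{eq-dist}
|P_v-Q_e|=1-\varepsilon^2N_{ve}+O_G(\varepsilon^4).
\end{equation}
The fixed points are at distance $1-\varepsilon^2$ from each other.
Every remaining distance is at most $1/\sqrt{2}+O_G(\varepsilon)$.
Therefore $\diam(R)=1-\varepsilon^2\chi+O_G(\varepsilon^4)$, and we have a $\diam$-encoding with $B=-\varepsilon^2$.
An encoding in $\R^4$ is also one in every higher dimension.
Lemma~\ref{lem-interp} and Fact~\ref{fact-vc} now give the following.

\begin{theorem} \label{thm-diamhard}
For every fixed $d \geq 3$, computing $\diam_\cS$ is \#P-hard.
Under ETH, it cannot be done in $2^{o(\sqrt{n})}$ time for $d=3$, nor in $2^{o(n)}$ time for $d \geq 4$.
\end{theorem}

\subsection{An encoding for the width}
For the width we encode an arbitrary graph already in $\R^3$.
The width of a polytope in $\R^3$ can be attained between two edges, and there can be quadratically many such candidate pairs \cite{ht}.
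We build a polytope with an edge on top for each vertex of $G$ and an edge at the bottom for each edge of $G$.
All pairs of a top edge and a bottom edge give almost the same directional width, and the incident pairs give slightly less than the others.
A switch, when present, hides the corresponding edge of the polytope.

It is convenient to describe points by affine functions.
Let $\cF^+$ and $\cF^-$ be nonempty finite families of affine functions on $\R^2$, with pointwise maxima $f^+$ and $f^-$, and let $\Lambda \geq 1$.
Assume that $\Lambda$ and all coefficients are $O_G(1)$.
Represent a function $a \mapsto \langle x,a\rangle+z$ by the point $(\varepsilon x,\,1+\varepsilon^2z)$ if it is in $\cF^+$, and by the point $(-\varepsilon x,\,-\varepsilon^2z)$ if it is in $\cF^-$.
Let $R \subseteq \R^3$ consist of these points and the four \textit{frame points} $(\pm\frac{1}{\varepsilon\Lambda},0,\frac12)$ and $(0,\pm\frac{1}{\varepsilon\Lambda},\frac12)$.
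Put
\[
\Psi(a)=f^+(a)+f^-(a)-\tfrac12|a|^2, \qquad \Omega=[-\Lambda,\Lambda]^2 .
\]

\begin{lemma} \label{lem-flat}
If the minimum of $\Psi$ over $\Omega$ is attained in $\frac14\Omega$, and $\varepsilon$ is small, then
\[
\wid(R)=1+\varepsilon^2\min_\Omega\Psi+O_G(\varepsilon^4).
\]
\end{lemma}
\begin{proof}
For $a \in \R^2$, let $u=(\varepsilon a,1)$, and let $W(a)$ be the difference between the maximum and the minimum of $\langle u,\cdot\rangle$ on $R$.
The directions of the vectors $\pm u$ are dense in the sphere, so $\wid(R)=\inf_a W(a)/|u|$.
The value of $\langle u,\cdot\rangle$ is $1+\varepsilon^2\ell(a)$ at the point of $\ell \in \cF^+$, it is $-\varepsilon^2\ell(a)$ at the point of $\ell \in \cF^-$, and it is $\frac12 \pm a_i/\Lambda$ at the frame points.
Hence
\[
W(a) \geq 1+\varepsilon^2\big(f^+(a)+f^-(a)\big).
\]
Equality holds on $\frac14\Omega$, where the frame points have values in $[\frac14,\frac34]$.
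On $\Omega$ we have $|u|=1+\frac12\varepsilon^2|a|^2+O_G(\varepsilon^4)$.
So $W(a)/|u| \geq 1+\varepsilon^2\Psi(a)+O_G(\varepsilon^4)$ on $\Omega$, with equality on $\frac14\Omega$.

Outside $\Omega$, the frame points give $W(a) \geq 2\|a\|_\infty/\Lambda$, while $|u| \leq 1+2\varepsilon\|a\|_\infty \leq (1+2\varepsilon\Lambda)\|a\|_\infty/\Lambda$.
There $W(a)/|u| \geq 3/2$, so these directions do not affect the infimum.
\end{proof}

We now choose the two families.
Add to $G$ a dummy vertex $0$ and a dummy loop $e_0$ with both endpoints $0$.
These two are always active, and are ignored in the definition of $\chi$.
For a vertex $v$ and an edge $e$ with endpoints $i,j$, the dummies included, put
\[
s_v=10 \cdot 2^v, \qquad t_e=-2(s_i+s_j), \qquad
N_e(s)=\begin{cases}(s-s_i)^2(s-s_j)^2 & \text{if } e \neq e_0,\\ (s-s_0)^4+1 & \text{if } e=e_0.\end{cases}
\]
Any two of the $s_v$ differ by at least $10$, and so do any two of the $t_e$.
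The value $N_e(s_v)$ is $0$ if $v$ is an endpoint of $e \neq e_0$, and is at least $1$ otherwise.
Since $N_{e_0}(s_0)=1$, we get
\begin{equation} \label{eq-chi}
\min\{N_e(s_v): v \text{ and } e \text{ are active}\}=\chi .
\end{equation}
Expand $N_e(s)=s^4+t_es^3+k_es^2+\lambda_e(s)$, where $\lambda_e$ is affine.
Let $H=\max_e k_e$ and $\mu_e=\sqrt{2(H-k_e)}$, and define
\[
\varphi_v(t)=s_v^4+s_v^3\,t+Hs_v^2, \qquad \psi_e(s)=\lambda_e(s)-\tfrac12\mu_e^2s^2 .
\]
Then
\begin{equation} \label{eq-split}
\varphi_v(t_e)+\psi_e(s_v)=N_e(s_v).
\end{equation}
The functions $\varphi_v$ and $\lambda_e$ are affine and can be built in directly.
The quadratic term of $\psi_e$ will come from slightly rotating the bottom edge that represents $e$.

Let $\Lambda=4\big(10+\max_{v,e}\{|s_v|,|t_e|\}\big)$.
We use the following tangents and secants of the parabola $x^2/2$; both are affine in $x$:
\[
T_c(x)=\tfrac12x^2-\tfrac12(x-c)^2, \qquad
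J_{c,c'}(x)=\tfrac12x^2+\tfrac12\big(x-c-\tfrac12\big)\big(c'-\tfrac12-x\big).
\]
If $c'-c \geq 10$, then
\begin{equation} \label{eq-secant}
J_{c,c'}(x)-\tfrac12x^2 \geq \tfrac{17}{8} \ \text{ on } [c+1,c'-1], \qquad
J_{c,c'}(x)-\tfrac12x^2 \leq -\tfrac{19}{8} \ \text{ outside } (c,c').
\end{equation}
Write $a=(s,t)$, let $\eta$ be small, and put $\omega_e=t-t_e-\eta\mu_es$.
The families consist of three types of functions.
\begin{enumerate}
\item[(i)] For every vertex $v$, including $0$, the family $\cF^+$ contains the two functions $T_{s_v}(s) \pm 2(s-s_v)+\eta^2\varphi_v(t)$.
For every edge $e$, including $e_0$, the family $\cF^-$ contains the two functions $T_{t_e}(t) \pm 2\omega_e+\eta^2\lambda_e(s)$.
\item[(ii)] The family $\cF^+$ contains $J_{c,c'}(s)$ for all consecutive $c<c'$ among the numbers $s_v$ and $\pm(\Lambda+1)$.
The family $\cF^-$ contains $J_{c,c'}(t)$ for all consecutive $c<c'$ among the numbers $t_e$ and $\pm(\Lambda+1)$.
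\item[(iii)] The family $\cF^+$ contains $T_{s_v}(s)+3$ for every inactive $v$.
The family $\cF^-$ contains $T_{t_e}(t)+3$ for every inactive $e$.
\end{enumerate}
The points of type (iii) are the switches.
The points of types (i) and (ii) and the frame points are fixed.
There are $O(m)$ points in all.

\begin{lemma} \label{lem-min}
For small $\eta$, we have $\min_\Omega\Psi=\eta^2\chi+O_G(\eta^3)$, and the minimum is attained in $\frac14\Omega$.
\end{lemma}
\begin{proof}
Write $\Psi=F^++F^-$, where $F^+=f^+-s^2/2$ and $F^-=f^--t^2/2$.
We claim that the following hold on $\Omega$.
\begin{enumerate}
\item[(a)] If $|s-s_v| \leq 1$ for an active $v$, then $F^+ \geq |s-s_v|+\eta^2\varphi_v(t)$, with equality when $s=s_v$.
If there is no such $v$, then $F^+ \geq 2$.
\item[(b)] If $|t-t_e| \leq 1$ for an active $e$, then $F^- \geq |\omega_e|+\eta^2\psi_e(s)$, with equality when $\omega_e=0$.
If there is no such $e$, then $F^- \geq 2$.
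\end{enumerate}
We prove (b).
After subtracting $t^2/2$, the larger of the two functions of type (i) for $e$ is
\[
2|\omega_e|-\tfrac12(\omega_e+\eta\mu_es)^2+\eta^2\lambda_e(s)
=2|\omega_e|-\tfrac12\omega_e\,(t-t_e+\eta\mu_es)+\eta^2\psi_e(s).
\]
If $|t-t_e| \leq 1$, this is at least $|\omega_e|+\eta^2\psi_e(s)$, because $|\eta\mu_es| \leq 1$.
If $\omega_e=0$, it equals $\eta^2\psi_e(s)=O_G(\eta^2)$, and $t=t_e+O_G(\eta)$.
At such a point, and for active $e$, every other function of $\cF^-$ is below $t^2/2-2$.
For type (ii) this follows from (\ref{eq-secant}).
The functions of types (i) and (iii) for another edge $e'$ exceed $t^2/2$ by at most $2D+3-D^2/2+O_G(\eta)<-2$, where $D=|t_e-t_{e'}| \geq 10$.
This proves the equality.
Finally, suppose that $t$ is not within $1$ of $t_e$ for any active $e$.
Either $t$ is within $1$ of $t_e$ for an inactive $e$, and type (iii) gives $F^- \geq 5/2$, or $t \in [c+1,c'-1]$ for a function of type (ii), and (\ref{eq-secant}) gives $F^- \geq 2$.
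The proof of (a) is the same, with $s-s_v$ in place of $\omega_e$, with $\varphi_v(t)$ in place of $\lambda_e(s)$, and with $0$ in place of $\mu_e$.

By (a) and (b), both $F^+$ and $F^-$ are at least $-1$ on $\Omega$.
So $\Psi \geq 1$ outside the squares
\[
\Omega_{ve}=\{(s,t): |s-s_v| \leq 1,\ |t-t_e| \leq 1\}, \qquad v \text{ and } e \text{ active}.
\]
In such a square, put $r=|s-s_v|+|\omega_e|$.
Since $|t-t_e| \leq |\omega_e|+O_G(\eta)$, Equation~(\ref{eq-split}) gives $\varphi_v(t)+\psi_e(s)=N_e(s_v)+O_G(r+\eta)$.
Therefore
\[
\Psi \ \geq\ r+\eta^2N_e(s_v)+O_G(\eta^2r+\eta^3) \ \geq\ \eta^2N_e(s_v)+O_G(\eta^3).
\]
At the point $(s_v,\,t_e+\eta\mu_es_v) \in \Omega_{ve}$ we have $r=0$, and the equality cases give $\Psi=\eta^2N_e(s_v)+O_G(\eta^3)$.
By (\ref{eq-chi}), the minimum of $\Psi$ over all these squares is $\eta^2\chi+O_G(\eta^3)$.
This is less than $1$, so it is the minimum over $\Omega$.
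The squares lie in $\frac14\Omega$ by the choice of $\Lambda$.
\end{proof}

Take $\varepsilon=\eta^2$.
Lemmas~\ref{lem-flat} and~\ref{lem-min} give $\wid(R)=1+\eta^6\chi+O_G(\eta^7)$.
So for small $\eta$ we have a $\wid$-encoding of $G$ in $\R^3$, with $B=\eta^6$.

For $d>3$, place this encoding in the first three coordinates and choose one of its fixed points, $z$.
Add the fixed points $z \pm L\mathbf{e}_i$ for $i=4,\dots,d$, where $\mathbf{e}_i$ is the $i$-th coordinate vector.
Let $W \leq 2$ be the width of a realization in $\R^3$, and let $u=(u',u'') \in \R^3 \times \R^{d-3}$ be a unit vector.
If $\|u''\|_\infty \geq 1/L$, the new points give directional width at least $2$.
Otherwise the old points give directional width at least $|u'|W \geq (1-d/L^2)W$.
For $u''=0$, the directional width is unchanged.
So the width in $\R^d$ is within $2d/L^2$ of $W$, and $L=\eta^{-4}$ gives an encoding in $\R^d$.
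Applying Lemma~\ref{lem-interp} and Fact~\ref{fact-vc}, we conclude the following.

\begin{theorem} \label{thm-widhard}
For every fixed $d \geq 3$, computing $\wid_\cS$ is \#P-hard.
Under ETH, it cannot be done in $2^{o(n)}$ time.
\end{theorem}

\section{Computing the expected diameter in three dimensions}
Let $\cS=(S,\pi)$ be a stochastic dataset in $\R^3$.
To find the distribution of the diameter, it suffices to compute $\Pr[\diam(R) \leq r]$ for each of the $O(n^2)$ positive distances $r$ in $S$.
Fix $r$, and choose the unit of length so that $r=1$.
The \textit{far graph} has vertex set $S$ and joins two points if their distance exceeds $1$.
We need the probability that $R$ is an independent set of this graph.

\subsection{The structure of the far graph}
We study the directions of the edges of the far graph.
Bonamy et al.\ \cite{bonamy} used these directions to show that any two disjoint odd cycles of the far graph are joined by an edge.
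We use them to exclude an induced minor.
Call two vertex sets \textit{separated} if they are disjoint and no edge joins them.

\begin{lemma} \label{lem-parallel}
Let $A$ and $A'$ be separated, and let $p \in A$ and $q \in A'$.
Let $x \neq 0$ be a convex combination of vectors $p-a$, where each $a \in A$ is a neighbor of $p$.
Let $y \neq 0$ be a convex combination of vectors $b-q$, where each $b \in A'$ is a neighbor of $q$.
Then $x$ and $y$ are linearly independent.
\end{lemma}
\begin{proof}
Regard $a$ and $b$ as independent random points with $\mathbf{E}[p-a]=x$ and $\mathbf{E}[b-q]=y$.
Suppose that $x=\alpha u$ and $y=\beta u$, where $|u|=1$ and $\alpha>0$.
From $|q-a| \leq 1<|p-a|$ we get $\langle p-a,p-q\rangle>0$.
Symmetrically, $\langle b-q,p-q\rangle>0$.
Taking expectations shows that $\beta>0$.

Write $\Var(a)=\mathbf{E}|a-\mathbf{E}a|^2$.
Then $\Var(a)=\mathbf{E}|p-a|^2-\alpha^2>1-\alpha^2$, and likewise $\Var(b)>1-\beta^2$.
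The vector $\mathbf{E}[b-a]=(\alpha+\beta)u-(p-q)$ has length at least $\alpha+\beta-1$.
Since $|b-a| \leq 1$ always, we obtain
\[
1 \ \geq\ \mathbf{E}|b-a|^2 \ \geq\ \Var(a)+\Var(b)+\max\{0,\alpha+\beta-1\}^2 .
\]
If $\alpha \geq 1$, the right side exceeds $(1-\beta^2)+\beta^2=1$, and the case $\beta \geq 1$ is symmetric.
If $\alpha+\beta \leq 1$, it exceeds $2-\alpha^2-\beta^2 \geq 1$.
In the remaining case, it exceeds $2-\alpha^2-\beta^2+(\alpha+\beta-1)^2=1+2(1-\alpha)(1-\beta) \geq 1$.
Each case is a contradiction.
\end{proof}

\begin{lemma} \label{lem-minor}
Let $K$ be obtained from the complete graph $K_7$ by placing five new vertices on each edge.
Then $K$ is not an induced minor of the far graph of any finite set in $\R^3$.
\end{lemma}
\begin{proof}
We view the projective plane as the set of lines through the origin of $\R^3$.
Let $A$ be a connected vertex set with $|A| \geq 2$.
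For each $p \in A$ and all neighbors $a,a' \in A$ of $p$, possibly equal, take the lines spanned by the nonzero convex combinations of $p-a$ and $p-a'$.
They form a projective segment, or a point, joining the directions of the edges $pa$ and $pa'$.
Let $\Gamma(A)$ be the union of these segments.
It is connected and contains the direction of every edge inside $A$.
By Lemma~\ref{lem-parallel}, $\Gamma(A)$ and $\Gamma(A')$ are disjoint whenever $A$ and $A'$ are separated.

Suppose that $K$ is an induced minor.
For an edge $ij$ of $K_7$, let $A_{ij}$ be the union of the branch sets of its five new vertices.
For a vertex $i$ of $K_7$, let $A_i$ be the union of the branch sets of the vertices within distance $2$ of $i$ in $K$.
The sets $A_i$ are pairwise separated, and so are the sets $A_{ij}$.
The set $A_{ij}$ is separated from $A_l$ for $l \neq i,j$, and it shares an edge with each of $A_i$ and $A_j$.
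Hence the connected sets $\Gamma(A_i)$ are pairwise disjoint, the connected sets $\Gamma(A_{ij})$ are pairwise disjoint, and $\Gamma(A_{ij})$ meets $\Gamma(A_l)$ exactly when $l \in \{i,j\}$.

The union of all these sets, subdivided at endpoints and crossings, is a finite graph embedded in the projective plane.
Choose in each $\Gamma(A_{ij})$ a minimal path from $\Gamma(A_i)$ to $\Gamma(A_j)$, and contract each $\Gamma(A_i)$.
This shows that the embedded graph has a $K_7$ minor, so $K_7$ embeds in the projective plane.
But by Euler's formula, a simple graph on $7$ vertices in the projective plane has at most $18$ edges.
\end{proof}

\subsection{A subexponential-time algorithm}
We combine branching on vertices of high degree with separators, as has been done for maximum independent sets in \cite{br,kl}.
For $U \subseteq S$, let $Z(U)$ be the probability that $R \cap U$ is independent.
It is the product of the values of $Z$ on the components of $U$.
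If $v \in U$ and $N$ is the set of its neighbors in $U$, then conditioning on the presence of $v$ gives
\begin{equation} \label{eq-branch}
Z(U)=(1-\pi(v))\,Z(U \setminus \{v\})+\pi(v)\prod_{a \in N}(1-\pi(a)) \cdot Z\big(U \setminus (N \cup \{v\})\big).
\end{equation}
Let $D=n^{1/3}$.
Starting from $U=S$, apply (\ref{eq-branch}) as long as some vertex has at least $D$ neighbors in $U$.
A path in the recursion tree has length at most $n$ and takes the second branch at most $n/D$ times.
So there are $n^{O(n/D)}$ leaves.

At a leaf, all degrees are less than $D$.
By Lemma~\ref{lem-minor} and Fact~\ref{fact-sep}, every induced subgraph on $k \geq 2$ of the remaining vertices has a separator of size $O(\sqrt{kD})$.
We find one by exhaustive search and apply (\ref{eq-branch}) until all its vertices are gone.
This produces $2^{O(\sqrt{kD})}$ subproblems, each with at most $k$ components of size at most $2k/3$, and we recurse on the components.
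The time $\tau(k)$ for at most $k$ vertices satisfies $\tau(k) \leq n^{O(\sqrt{kD})}\big(1+\tau(2k/3)\big)$, so $\tau(n)=n^{O(\sqrt{nD})}$.
Since $n/D=\sqrt{nD}=n^{2/3}$, we obtain our last result.

\begin{theorem} \label{thm-subexp}
For a stochastic dataset of $n$ points in $\R^3$, the exact distribution of the diameter, and hence $\diam_\cS$, can be computed deterministically in $2^{O(n^{2/3}\log n)}$ time.
\end{theorem}

\begin{thebibliography}{99}
\bibitem{ahsyz} P.~K. Agarwal, S.~Har-Peled, S.~Suri, H.~Y{\i}ld{\i}z, and W.~Zhang. Convex hulls under uncertainty. In \emph{Proc.\ ESA}, 2014.

\bibitem{bonamy} M.~Bonamy, \'E.~Bonnet, N.~Bousquet, P.~Charbit, P.~Giannopoulos, E.~J. Kim, P.~Rz\k{a}\.zewski, F.~Sikora, and S.~Thomass\'e. EPTAS and subexponential algorithm for maximum clique on disk and unit ball graphs. \emph{J.\ ACM}, 68(2), 2021.

\bibitem{br} \'E.~Bonnet and P.~Rz\k{a}\.zewski. Optimality program in segment and string graphs. \emph{Algorithmica}, 81, 2019.

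\bibitem{ccj} B.~N. Clark, C.~J. Colbourn, and D.~S. Johnson. Unit disk graphs. \emph{Discrete Math.}, 86, 1990.

\bibitem{cygan} M.~Cygan, F.~V. Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh. \emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{ht} M.~E. Houle and G.~T. Toussaint. Computing the width of a set. \emph{IEEE Trans.\ Pattern Anal.\ Mach.\ Intell.}, 10(5), 1988.

\bibitem{hl} L.~Huang and J.~Li. Approximating the expected values for combinatorial optimization problems over stochastic points. In \emph{Proc.\ ICALP}, 2015.

\bibitem{ipz} R.~Impagliazzo, R.~Paturi, and F.~Zane. Which problems have strongly exponential complexity? \emph{J.\ Comput.\ Syst.\ Sci.}, 63(4), 2001.

\bibitem{jlp} A.~J{\o}rgensen, M.~L\"offler, and J.~M. Phillips. Geometric computations on indecisive and uncertain points. arXiv:1205.0273, 2012.

\bibitem{kcs} P.~Kamousi, T.~M. Chan, and S.~Suri. Closest pair and the post office problem for stochastic points. \emph{Comput.\ Geom.}, 47(2), 2014.

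\bibitem{kl} T.~Korhonen and D.~Lokshtanov. Induced-minor-free graphs: separators, subexponential algorithms, and improved hardness results. In \emph{Proc.\ SODA}, 2024.

\bibitem{li} C.~Li, C.~Fan, J.~Luo, F.~Zhong, and B.~Zhu. Expected computations on color spanning sets. \emph{J.\ Comb.\ Optim.}, 29(3), 2015.

\bibitem{mrsw} J.~S.~B. Mitchell, G.~Rote, G.~Sundaram, and G.~Woeginger. Counting convex polygons in planar point sets. \emph{Inform.\ Process.\ Lett.}, 56, 1995.

\bibitem{perez} P.~P\'erez-Lantero. Area and perimeter of the convex hull of stochastic points. arXiv:1412.5153, 2014.

\bibitem{pb} J.~S. Provan and M.~O. Ball. The complexity of counting cuts and of computing the probability that a graph is connected. \emph{SIAM J.\ Comput.}, 12(4), 1983.

\bibitem{rrs} A.~Rib\'o Mor, G.~Rote, and A.~Schulz. Small grid embeddings of 3-polytopes. \emph{Discrete Comput.\ Geom.}, 45, 2011.

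\bibitem{st} F.~Staals and C.~Tsirogiannis. Computing the expected value and variance of geometric measures. arXiv:1610.03788, 2016.

\bibitem{svy} S.~Suri, K.~Verbeek, and H.~Y{\i}ld{\i}z. On the most likely convex hull of uncertain points. In \emph{Proc.\ ESA}, 2013.

\bibitem{toussaint} G.~T. Toussaint. Solving geometric problems with the rotating calipers. In \emph{Proc.\ IEEE MELECON}, 1983.

\bibitem{vadhan} S.~P. Vadhan. The complexity of counting in sparse, regular, and planar graphs. \emph{SIAM J.\ Comput.}, 31(2), 2001.

\bibitem{xlj} J.~Xue, Y.~Li, and R.~Janardan. On the expected diameter, width, and complexity of a stochastic convex-hull. arXiv:1704.07028, 2017.
\end{thebibliography}

\appendix
\section{Hardness when all probabilities are $1/2$} \label{app-half}
The proof of Lemma~\ref{lem-interp} uses only the probabilities $1$ and $1-2^{-k}$ with $k \leq m+1$.
A point of probability $1-2^{-k}$ is equivalent to $k$ coincident points of probability $1/2$.
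Replacing each fixed point by $k'$ coincident points of probability $1/2$ changes either expectation by at most $n2^{-k'}\diam(S)$.
This is below $\theta|B|/4$ for some $k'$ polynomial in $m$.
Moving each copy by at most $\theta|B|/8$ makes the copies distinct and adds an error of at most $\theta|B|/4$.
So it suffices to compute the new expectation within $\theta|B|/2$.
Hence the \#P-hardness statements of Theorems~\ref{thm-diamhard} and~\ref{thm-widhard} hold with all probabilities equal to $1/2$.

The same replacement shows that Corollary~\ref{cor-udg} is special to the plane.
Take the encoding of Sec.~\ref{sec-diamenc} in $\R^3$, omit the two fixed points, and replace the switches by copies as above, obtaining $n'$ points.
By (\ref{eq-dist}), two points are at distance more than $1-\varepsilon^2/2$ iff they represent an edge of $G$ and one of its endpoints.
So the graph joining the points at distance at most $1-\varepsilon^2/2$ has exactly $2^{n'}\mathbf{E}[\chi]$ cliques, the empty one included.
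The interpolation in Lemma~\ref{lem-interp} then gives the following.

\begin{corollary}
Counting the cliques of a unit ball graph in $\R^3$ is \#P-hard, even when the balls are given.
\end{corollary}

\end{document}
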